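\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand*{\C}{\mathbb C}
\newcommand*{\aA}{\mathcal A}
\newcommand*{\aB}{\mathcal B}
\newcommand*{\aD}{\mathcal D}
\newcommand*{\aG}{\mathcal G}
\newcommand*{\hH}{\mathfrak H}
\newcommand*{\End}{\mathcal L}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}

\title{Free Actions of Compact Quantum Groups\\ via the Regular Representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Schwieger and Wagner that free actions of a compact quantum group on unital ${\rm C}^*$-algebras are classified by factor systems. The algebra belonging to a factor system is generated by explicit operators, obtained by evaluating the factor system at the regular representation. A single formula yields both existence and uniqueness, and no reconstruction theorem for tensor functors is used.
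\end{abstract}

\section{Introduction}

Free actions on ${\rm C}^*$-algebras, in the sense of Rieffel~\cite{Rieffel91} and Ellwood~\cite{Ell00}, play the part of principal bundles in noncommutative geometry. Their classification began with the ergodic case, which was settled for compact Abelian groups in \cite{AlHo80,OlPeTa80}, for compact groups by Wassermann~\cite{Wass88} and Landstad~\cite{Land92}, and for compact quantum groups by Bichon, De~Rijdt and Vaes~\cite{BiRiVa06}. Schwieger and Wagner removed the assumption of ergodicity. The main result of their article \cite[Theorem~5.6]{SchWa17} states that the free actions of a compact quantum group $\aG$ with a given unital fixed point algebra $\aB$ correspond, up to equivalence, to the conjugacy classes of factor systems $(\hH,\gamma,\omega)$ for $(\aB,\aG)$.

Reading off a factor system from an action is easy. The difficulty is to go back. In~\cite{SchWa17} the factor system is first turned into a unitary tensor functor, and then the duality theory of Neshveyev~\cite{Ne14} and De~Commer and Yamashita~\cite{CoYa13b} is invoked; recent work such as \cite{Wa26} relies on the same route. There one defines a product and an involution on a direct sum of spectral subspaces, verifies the axioms of a $^*$-algebra, proves positivity of an inner product and boundedness of the multiplication operators, and extends the coaction to the completion. Freeness and the factor system of the result are determined afterwards.

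The aim of the present article is to prove the full theorem without these steps. Let $\lambda$ be the regular representation of $\aG$. By Fell's absorption principle, every representation $\pi$ comes with a unitary intertwiner $W_\pi$ from $\pi\otimes\lambda$ to a multiple of $\lambda$. We put
\[
 t(\pi):=\hH(W_\pi)\,\omega(\pi,\lambda).
\]
This is a finite matrix of bounded operators, and the axioms of a factor system, with $\lambda$ as last argument, are precisely the relations it should satisfy. Its entries and $\gamma_\lambda(\aB)$ generate the desired algebra. Since the product, the involution and the norm are those of operators, they need no verification. Moreover, any free action with the given factor system is carried onto this algebra by a compression. Apart from basic facts on Hilbert modules, we use only the Peter--Weyl theory of $\aG$. The method depends on freeness and does not reprove the results of~\cite{Ne14} on general actions.

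The formula for $t(\pi)$ has well-known ancestors. It extends the regular representation of a twisted crossed product~\cite{BuSm70}, the regular cocycle representations of~\cite{Land92,Wass88}, and the twisted multiplicative unitary with which Vaes and Vainerman define cocycle crossed products of von Neumann algebras \cite[Section~1]{VaVa03}; in all these cases $\omega$ is unitary. The idea of evaluating a monoidal functor at the regular comodule appears in Hopf--Galois theory in the work of Ulbrich~\cite{Ulb87,Ulb89}. Closest to us are \cite[Section~4]{SchWa21} and~\cite{SchWa24}, where Schwieger and Wagner represent a \emph{given} free action of a classical compact group by means of an isometry associated with the regular representation. The compression in Lemma~\ref{lem:unique} is a quantum group version of that device. What we add is that the resulting operators can be written down, and their relations proved, from an abstract factor system alone.

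The article is arranged as follows. Section~\ref{sec:prelim} collects standard material. Sections~\ref{sec:free} and~\ref{sec:factor} contain the definitions and the elementary passage from actions to factor systems. Here we follow~\cite{SchWa17} but include all proofs. The new argument is in Section~\ref{sec:constr}, which ends with the classification (Theorem~\ref{thm:main}).

\section{Preliminaries and notations}\label{sec:prelim}

\subsection*{${\rm C}^*$-algebras and Hilbert modules}

Tensor products of ${\rm C}^*$-algebras are minimal, and we use leg numbering. For a unital ${\rm C}^*$-algebra $\aA$ and Hilbert spaces $H$, $H'$ we write $\End_\aA(H,H')$ for the adjointable maps between the Hilbert $\aA$-modules $H\otimes\aA$ and $H'\otimes\aA$. For finite-dimensional $H$ and $H'$ this is the space $\End(H,H')\otimes\aA$ of \emph{matrices over} $\aA$. Maps defined on $\aA$ are applied to matrices entrywise, and tensor factors $1$ are omitted when the context determines them. In particular, $x_1y_2$ stands for $(x\otimes1)(1\otimes y)$, where the subscripts refer to the Hilbert space factors.

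We use two standard faithful embeddings (see \cite[Chapter~4]{Lance95}). First, $\End_\aA(H)\otimes\End(H')\subseteq\End_\aA(H\otimes H')$. Second, for a unital subalgebra $\aB\subseteq\aA$, the map $x\mapsto x\otimes_\aB1$ gives $\End_\aB(H,H')\subseteq\End_\aA(H,H')$, compatibly with products and adjoints.

\subsection*{Compact quantum groups}

Throughout, $(\aG,\Delta)$ is a compact quantum group with Haar state $h$. As in \cite{SchWa17}, the Haar state is assumed to be faithful. Thus $\aG\subseteq\End(K)$, where $K$ is the GNS space of $h$, with cyclic vector $\Omega$. A \emph{representation} is a unitary $\pi\in\End(V_\pi)\otimes\aG$ with $\dim V_\pi<\infty$ and $(\id\otimes\Delta)(\pi)=\pi_{12}\pi_{13}$. Tensor products are formed by
\[
 \pi\otimes\rho:=\rho_{23}\pi_{13}
\]
(see Remark~\ref{rem:order}). We fix a set $\hat\aG$ of representatives of the irreducible representations, containing the trivial representation $1$. The following facts are due to Woronowicz (see \cite{Wor98} or \cite[Chapters~1 and~2]{NeTu13}).
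\begin{itemize}\itemsep=0pt
\item Every representation is a direct sum of irreducible ones, and Schur's lemma holds.
\item The entries of all $\sigma\in\hat\aG$ span a dense $^*$-subalgebra of $\aG$, and $(\id\otimes h)(\sigma)=0$ for $\sigma\neq1$.
\item For every representation $\pi$ there are a representation $\bar\pi$ and an intertwiner $R\colon1\to\pi\otimes\bar\pi$ such that $R(1)=\sum_ie_i\otimes f_i$ for some bases $(e_i)$ of $V_\pi$ and $(f_i)$ of $V_{\bar\pi}$.
\end{itemize}

A possibly infinite Hilbert space direct sum $\mu$ of representations is called a \emph{generalized representation}. We regard it as a unitary on $V_\mu\otimes K$. An intertwiner $T\colon\mu\to\nu$ is a bounded operator with $(T\otimes1)\mu=\nu(T\otimes1)$. The letters $\pi,\rho$ always denote representations and $\mu,\nu$ generalized ones. A Hilbert space $L$ written in place of a representation, as in $L\otimes\mu$, carries the trivial representation.

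The two regular representations are the unitaries $\lambda$ and $U$ on $K\otimes K$ given by
\[
 \lambda^*(g\Omega\otimes\xi)=\Delta^{\rm op}(g)(\Omega\otimes\xi),\qquad U(g\Omega\otimes\xi)=\Delta(g)(\Omega\otimes\xi)
\]
for $g\in\aG$ and $\xi\in K$, where $\Delta^{\rm op}$ is $\Delta$ followed by the flip. They satisfy $\lambda^*(g\otimes1)\lambda=\Delta^{\rm op}(g)$ and $U(g\otimes1)U^*=\Delta(g)$. By the Peter--Weyl theorem, $\lambda$ is a generalized representation on $V_\lambda=K$. Indeed, for $\sigma\in\hat\aG$ with entries $\sigma_{ij}$ in an orthonormal basis $(e_i)$, the maps $e_i\mapsto\sigma_{ij}^*\Omega$ are intertwiners $\sigma\to\lambda$, and their ranges together span a dense subspace. In particular, $\lambda$ contains the trivial representation.

For a representation $\pi$ we write $W_\pi$ for $\pi^*$, viewed as a unitary operator on $V_\pi\otimes K$. For every intertwiner $T\colon\pi\to\rho$ we have
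\begin{equation}\label{eq:W}
 (T\otimes1)W_\pi=W_\rho(T\otimes1),\qquad W_{\pi\otimes\rho}=(W_\pi)_{13}(W_\rho)_{23}.
\end{equation}

\begin{Lemma}[Fell absorption]\label{lem:fell}
The unitary $W_\pi$ is an intertwiner $\pi\otimes\lambda\to V_\pi\otimes\lambda$. The unitary $U$ is an intertwiner $\lambda\otimes K\to\lambda\otimes K$, and $U_{23}(W_\pi)_{12}U_{23}^*=\pi_{13}^*(W_\pi)_{12}$.
\end{Lemma}
\begin{proof}
We have $\lambda_{23}^*\pi_{12}^*\lambda_{23}=(\id\otimes\Delta^{\rm op})(\pi^*)=\pi_{12}^*\pi_{13}^*$. Hence $\pi_{12}^*\lambda_{23}\pi_{13}=\lambda_{23}\pi_{12}^*$, which is the first claim. If $g$ is an entry of a representation, then both $U_{12}\lambda_{13}^*$ and $\lambda_{13}^*U_{12}$ send $g\Omega\otimes\xi\otimes\eta$ to $g_{(2)}\Omega\otimes g_{(3)}\xi\otimes g_{(1)}\eta$, in Sweedler notation. This is the second claim. The third one is the identity $(\id\otimes\Delta)(\pi^*)=\pi_{13}^*\pi_{12}^*$.
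\end{proof}

\subsection*{Actions of compact quantum groups}

A \emph{compact ${\rm C}^*$-dynamical system} $(\aA,\aG,\alpha)$ consists of a unital ${\rm C}^*$-algebra $\aA$ and an injective unital $^*$-homomorphism $\alpha\colon\aA\to\aA\otimes\aG$ such that $(\alpha\otimes\id)\alpha=(\id\otimes\Delta)\alpha$ and $(1\otimes\aG)\alpha(\aA)$ spans a dense subspace of $\aA\otimes\aG$. Its fixed point algebra is $\aA^\aG:=\{a\mid\alpha(a)=a\otimes1\}$. Two systems with fixed point algebra $\aB$ are \emph{equivalent} if there is an equivariant $^*$-isomorphism between them that is the identity on $\aB$.

We call a matrix $x\in\End(H,V_\pi)\otimes\aA$ \emph{$\pi$-equivariant} if $\alpha(x)=\pi_{13}^*x_{12}$, briefly $\alpha(x)=\pi^*x$. The space of $\pi$-equivariant columns ($H=\C$) is denoted by $\Gamma(\pi)$. If $x$ and $y$ are $\pi$-equivariant, then $x^*y$ is a matrix over $\aA^\aG$. If $x$ is $\pi$-equivariant and $y$ is $\rho$-equivariant, then $x_1y_2$ is $(\pi\otimes\rho)$-equivariant.

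\begin{Remark}\label{rem:order}
The last statement dictates the order of the factors in $\pi\otimes\rho$. In \cite{SchWa17} the tensor product is printed as $\pi_{13}\rho_{23}$, but the same statement is used there, so the order has to be read as above. For classical groups there is no difference.
\end{Remark}

\begin{Lemma}[cf.\ \cite{Podles95}]\label{lem:dense}
For every matrix $x\in\End(H,V_\pi)\otimes\aA$ the matrix $E_\pi(x):=(\id\otimes h)(\pi\alpha(x))$ is $\pi$-equivariant. The entries of the elements of $\Gamma(\sigma)$, $\sigma\in\hat\aG$, span a dense subspace of $\aA$.
\end{Lemma}
\begin{proof}
Apply $h$ to the last leg of $\pi_{13}\pi_{14}(\alpha\otimes\id)\alpha(x)=(\id\otimes\Delta)(\pi_{13}\alpha(x))$. By invariance of $h$ this gives $\pi\alpha(E_\pi(x))=E_\pi(x)\otimes1$. The column $E_\sigma(e_j\otimes a)$ has the entries $(\id\otimes h)((1\otimes\sigma_{ij})\alpha(a))$. These span a dense subspace of $\aA$, because the elements $(1\otimes\sigma_{ij})\alpha(a)$ span a dense subspace of $\aA\otimes\aG$.
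\end{proof}

\section{Free ${\rm C}^*$-dynamical systems}\label{sec:free}

We use the notion of freeness from \cite[Definition~3.1]{SchWa17}.

\begin{defn}
A compact ${\rm C}^*$-dynamical system $(\aA,\aG,\alpha)$ is \emph{free} if, for each $\sigma\in\hat\aG$, the unit of $\End(V_\sigma)\otimes\aA$ lies in the closed linear span of $\{xy^*\mid x,y\in\Gamma(\sigma)\}$.
\end{defn}

\begin{Lemma}[cf.\ {\cite[Lemma~3.3]{SchWa17}}]\label{lem:free}
A system $(\aA,\aG,\alpha)$ is free if and only if for each $\sigma\in\hat\aG$ there is a $\sigma$-equivariant matrix $s$ with $ss^*=1$.
\end{Lemma}
\begin{proof}
The columns $s_k$ of such a coisometry lie in $\Gamma(\sigma)$ and satisfy $\sum_ks_ks_k^*=1$. Conversely, if the system is free, then by collecting finitely many columns we find $\sigma$-equivariant matrices $x$ and $y$ with $\|xy^*-1\|<1$. Then $xy^*$ is invertible, and so is $xx^*$, because $(xy^*)(xy^*)^*\le\|y\|^2xx^*$. The relation $\alpha(xx^*)=\sigma^*(xx^*)\sigma$ passes to $(xx^*)^{-1/2}$. Hence $s:=(xx^*)^{-1/2}x$ is a $\sigma$-equivariant coisometry.
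\end{proof}

\begin{Remark}
Freeness is known to be equivalent to Ellwood's condition that $(\aA\otimes1)\alpha(\aA)$ span a dense subspace of $\aA\otimes\aG$ (see \cite{BaCoHa17,CoYa13a}). We do not need this, but it follows from the same argument. Equivariant coisometries satisfy $s\alpha(s)^*=\sigma$, which gives the density. Conversely, the density provides matrices $x,y$ with $\|\alpha(x)y^*-\sigma^*\|<1$, whence $\|E_\sigma(x)y^*-1\|<1$. The proof above now applies to $E_\sigma(x)$, since it did not use the equivariance of $y$.
\end{Remark}

\section{Factor systems}\label{sec:factor}

Let $\aB$ be a unital ${\rm C}^*$-algebra. For $\sigma,\tau\in\hat\aG$ consider finite-dimensional Hilbert spaces $\hH_\sigma$, $^*$-homomorphisms $\gamma_\sigma\colon\aB\to\End(\hH_\sigma)\otimes\aB$, and partial isometries $\omega(\sigma,\tau)\in\End(\hH_\sigma\otimes\hH_\tau,\hH_{\sigma\otimes\tau})\otimes\aB$. As in \cite{SchWa17}, such data are extended by taking direct sums. Since we admit infinite sums, we spell this out.

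The intertwiners $\sigma\to\mu$ form a Hilbert space $\Hom(\sigma,\mu)$ with $\langle S,S'\rangle1=S^*S'$. We put
\[
 \hH_\mu:=\bigoplus_{\sigma\in\hat\aG}\Hom(\sigma,\mu)\otimes\hH_\sigma,\qquad \hH(T)(S\otimes\xi):=TS\otimes\xi
\]
for intertwiners $T\colon\mu\to\nu$. The map $T\mapsto\hH(T)$ is linear and preserves identities, products and adjoints. Choose isometric intertwiners $S_i\colon\sigma_i\to\pi$ and $T_j\colon\tau_j\to\mu$ that decompose $\pi$ and $\mu$ into irreducibles. Then $\hH(T_j)$ and $\hH(S_i\otimes T_j)$ decompose $\hH_\mu$ and $\hH_{\pi\otimes\mu}$ into orthogonal direct sums. So we may define the block diagonal operators
\begin{align*}
 \gamma_\mu(b)&:=\sum_j\hH(T_j)\,\gamma_{\tau_j}(b)\,\hH(T_j)^*\in\End_\aB(\hH_\mu),\\
 \omega(\pi,\mu)&:=\sum_{i,j}\hH(S_i\otimes T_j)\,\omega(\sigma_i,\tau_j)\,\bigl(\hH(S_i)\otimes\hH(T_j)\bigr)^*\in\End_\aB(\hH_\pi\otimes\hH_\mu,\hH_{\pi\otimes\mu}),
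\end{align*}
whose blocks are uniformly bounded. By Schur's lemma each block of an intertwiner is a scalar, and it vanishes between inequivalent summands. Comparing blocks therefore gives
\begin{equation}\label{eq:nat}
 \hH(T)\gamma_\mu(b)=\gamma_\nu(b)\hH(T),\qquad \hH(S\otimes T)\,\omega(\pi,\mu)=\omega(\rho,\nu)\bigl(\hH(S)\otimes\hH(T)\bigr)
\end{equation}
for all intertwiners $S\colon\pi\to\rho$ and $T\colon\mu\to\nu$. In particular, the choice of decompositions is irrelevant.

For a Hilbert space $L$, the representation $L\otimes\mu$ is a direct sum of copies of $\mu$. Hence \emph{trivial tensor factors act by amplification}: we have $\hH_{L\otimes\mu}=L\otimes\hH_\mu$, $\hH(X\otimes T)=X\otimes\hH(T)$ for bounded $X$, and $\gamma_{L\otimes\mu}(b)=1_L\otimes\gamma_\mu(b)$, and $\omega(\pi,L\otimes\mu)$ is $\omega(\pi,\mu)$ amplified by $1_L$. The same holds with $L$ in any other position.

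\begin{defn}[{\cite[Sections~4 and~5]{SchWa17}}]
The data $(\hH,\gamma,\omega)$ form a \emph{factor system} for $(\aB,\aG)$ if $\hH_1=\C$, $\gamma_1=\id_\aB$, $\omega(1,1)=1$, and
\begin{gather}
 \omega(\pi,\mu)\omega(\pi,\mu)^*=\gamma_{\pi\otimes\mu}(1),\qquad\omega(\pi,\mu)^*\omega(\pi,\mu)=\gamma_\mu(\gamma_\pi(1)),\label{eq:range}\\
 \gamma_{\pi\otimes\mu}(b)\,\omega(\pi,\mu)=\omega(\pi,\mu)\,\gamma_\mu(\gamma_\pi(b)),\label{eq:coact}\\
 \omega(\pi,\rho\otimes\mu)\bigl(1\otimes\omega(\rho,\mu)\bigr)=\omega(\pi\otimes\rho,\mu)\,\gamma_\mu(\omega(\pi,\rho))\label{eq:cocycle}
\end{gather}
for all $\pi,\rho,\mu\in\hat\aG$ and $b\in\aB$. A factor system $(\hH',\gamma',\omega')$ is \emph{conjugated} to $(\hH,\gamma,\omega)$ if there are matrices $v(\pi)\in\End(\hH'_\pi,\hH_\pi)\otimes\aB$, $\pi\in\hat\aG$, extended by direct sums, such that
\begin{gather}
 v(\pi)v(\pi)^*=\gamma_\pi(1),\qquad v(\pi)^*v(\pi)=\gamma'_\pi(1),\qquad v(\pi)\gamma'_\pi(b)=\gamma_\pi(b)v(\pi),\label{eq:conj1}\\
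 v(\pi\otimes\rho)\,\omega'(\pi,\rho)=\omega(\pi,\rho)\,\gamma_\rho(v(\pi))\,v(\rho)_2\label{eq:conj2}
\end{gather}
for all $\pi,\rho\in\hat\aG$ and $b\in\aB$.
\end{defn}

By \eqref{eq:nat}, both sides of \eqref{eq:range}--\eqref{eq:cocycle} are block diagonal with respect to decompositions of the arguments. These equations therefore hold for all representations $\pi,\rho$ and all generalized representations~$\mu$.

Now let $(\aA,\aG,\alpha)$ be free with fixed point algebra $\aB$. By a \emph{frame} we mean a family of $\sigma$-equivariant coisometries $s(\sigma)\in\End(\hH_\sigma,V_\sigma)\otimes\aA$, $\sigma\in\hat\aG$, with $\hH_1=\C$ and $s(1)=1$. Frames exist by Lemma~\ref{lem:free}. Taking direct sums as above, we obtain coisometries $s(\mu)\in\End_\aA(\hH_\mu,V_\mu)$ with
\begin{equation}\label{eq:snat}
 Ts(\mu)=s(\nu)\hH(T)
\end{equation}
for all intertwiners $T\colon\mu\to\nu$. For $b\in\aB$ we put
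\begin{equation}\label{eq:assoc}
 \gamma_\mu(b):=s(\mu)^*\,b\,s(\mu),\qquad\omega(\pi,\mu):=s(\pi\otimes\mu)^*s(\pi)_1s(\mu)_2.
\end{equation}
For irreducible arguments these are matrices over $\aB$, by equivariance. For general arguments they are the block diagonal extensions considered before, by \eqref{eq:snat}. We call $(\hH,\gamma,\omega)$ a \emph{factor system of} $(\aA,\aG,\alpha)$. Since $ss^*=1$, each $\gamma_\mu$ is a $^*$-homomorphism, and for all matrices $x$ over $\aB$ we have
\begin{equation}\label{eq:rel}
 x_1s(\mu)_2=s(\mu)_2\gamma_\mu(x),\qquad s(\pi)_1s(\mu)_2=s(\pi\otimes\mu)\,\omega(\pi,\mu).
\end{equation}

\begin{Lemma}[cf.\ {\cite[Lemma~4.3]{SchWa17}}]\label{lem:class}
The data \eqref{eq:assoc} form a factor system for $(\aB,\aG)$. A factor system $(\hH',\gamma',\omega')$ for $(\aB,\aG)$ comes from a frame of $(\aA,\aG,\alpha)$ if and only if it is conjugated to $(\hH,\gamma,\omega)$.
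\end{Lemma}
\begin{proof}
1.~The normalization is clear, and \eqref{eq:range} follows from $ss^*=1$. By \eqref{eq:rel}, both sides of \eqref{eq:coact} equal $s(\pi\otimes\mu)^*b\,s(\pi)_1s(\mu)_2$, and both sides of \eqref{eq:cocycle} equal $s(\pi\otimes\rho\otimes\mu)^*s(\pi)_1s(\rho)_2s(\mu)_3$.

2.~If $s'(\pi)=s(\pi)v(\pi)$ with matrices $v(\pi)$ over $\aB$, then \eqref{eq:rel} gives
\begin{equation}\label{eq:change}
 s'(\pi)_1s'(\rho)_2=s(\pi\otimes\rho)\,\omega(\pi,\rho)\,\gamma_\rho(v(\pi))\,v(\rho)_2.
\end{equation}
Given a second frame $s'$, this applies to $v(\pi):=s(\pi)^*s'(\pi)$. The equations \eqref{eq:conj1} follow from $ss^*=1=s's'^*$, and multiplying \eqref{eq:change} from the left by $s(\pi\otimes\rho)^*$ yields \eqref{eq:conj2}.

3.~Conversely, let $v$ satisfy \eqref{eq:conj1} and \eqref{eq:conj2}, and put $s'(\pi):=s(\pi)v(\pi)$. Then $v(1)$ is a unitary with $v(1)=v(1)^2$, so $s'(1)=1$. By \eqref{eq:conj1}, each $s'(\pi)$ is an equivariant coisometry with $s'(\pi)^*b\,s'(\pi)=\gamma'_\pi(b)$. Finally, \eqref{eq:change} and \eqref{eq:conj2} give
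\[
 s'(\pi\otimes\rho)^*s'(\pi)_1s'(\rho)_2=v(\pi\otimes\rho)^*v(\pi\otimes\rho)\,\omega'(\pi,\rho)=\omega'(\pi,\rho).\qedhere
\]
\end{proof}

\section{Construction of free actions}\label{sec:constr}

In this section $(\hH,\gamma,\omega)$ is an arbitrary factor system for $(\aB,\aG)$. We work in the ${\rm C}^*$-algebra
\[
 \aD:=p\,\End_\aB(\hH_\lambda)\,p,\qquad p:=\gamma_\lambda(1).
\]
The unital $^*$-homomorphism $\gamma_\lambda\colon\aB\to\aD$ is injective, because it has $\gamma_1=\id_\aB$ as a direct summand. By Lemma~\ref{lem:fell}, for each representation $\pi$ we have a unitary $\hH(W_\pi)\colon\hH_{\pi\otimes\lambda}\to V_\pi\otimes\hH_\lambda$. We define
\begin{equation}\label{eq:t}
 t(\pi):=\hH(W_\pi)\,\omega(\pi,\lambda)\in\End_\aB(\hH_\pi\otimes\hH_\lambda,V_\pi\otimes\hH_\lambda)=\End(\hH_\pi,V_\pi)\otimes\End_\aB(\hH_\lambda).
\end{equation}

\begin{Lemma}\label{lem:t}
Each $t(\pi)$ is a matrix over $\aD$, and $t(1)=p$. For all intertwiners $T\colon\pi\to\rho$ and all $b\in\aB$ we have
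\begin{gather}
 Tt(\pi)=t(\rho)\hH(T),\label{eq:t1}\\
 t(\pi)t(\pi)^*=1\otimes p,\qquad t(\pi)^*\bigl(1\otimes\gamma_\lambda(b)\bigr)t(\pi)=\gamma_\lambda(\gamma_\pi(b)),\label{eq:t2}\\
 t(\pi)_1t(\rho)_2=t(\pi\otimes\rho)\,\gamma_\lambda(\omega(\pi,\rho)).\label{eq:t3}
\end{gather}
\end{Lemma}
\begin{proof}
1.~Equation \eqref{eq:t1} follows from \eqref{eq:W} and \eqref{eq:nat}.

2.~By \eqref{eq:nat}, we have $\hH(W_\pi)\gamma_{\pi\otimes\lambda}(b)\hH(W_\pi)^*=1\otimes\gamma_\lambda(b)$. So \eqref{eq:range} gives the first equation in \eqref{eq:t2}. Using also \eqref{eq:coact}, we get
\[
 t(\pi)^*\bigl(1\otimes\gamma_\lambda(b)\bigr)t(\pi)=\omega(\pi,\lambda)^*\gamma_{\pi\otimes\lambda}(b)\,\omega(\pi,\lambda)=\gamma_\lambda(\gamma_\pi(b)).
\]
Since $t(\pi)t(\pi)^*=1\otimes p$ and $t(\pi)^*t(\pi)=\gamma_\lambda(\gamma_\pi(1))\le1\otimes p$, the entries of $t(\pi)$ lie in $\aD$.

3.~The amplification of $t(\pi)$ by $V_\rho$ is $\hH((W_\pi)_{13})\,\omega(\pi,V_\rho\otimes\lambda)$. We move $W_\rho$ to the left by \eqref{eq:nat} and then apply \eqref{eq:W} and \eqref{eq:cocycle}:
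\begin{align*}
 t(\pi)_1t(\rho)_2&=\hH\bigl((W_\pi)_{13}\bigr)\,\omega(\pi,V_\rho\otimes\lambda)\,\bigl(1\otimes\hH(W_\rho)\bigr)\bigl(1\otimes\omega(\rho,\lambda)\bigr)\\
 &=\hH\bigl((W_\pi)_{13}(W_\rho)_{23}\bigr)\,\omega(\pi,\rho\otimes\lambda)\bigl(1\otimes\omega(\rho,\lambda)\bigr)\\
 &=\hH(W_{\pi\otimes\rho})\,\omega(\pi\otimes\rho,\lambda)\,\gamma_\lambda(\omega(\pi,\rho)).
\end{align*}
This is \eqref{eq:t3}. Finally, $t(1)$ is a unitary of $\aD$ with $t(1)^2=t(1)$, so $t(1)=p$.
\end{proof}

From now on we identify $\aB$ with $\gamma_\lambda(\aB)\subseteq\aD$. Lemma~\ref{lem:t} then says that the $t(\pi)$ are coisometries satisfying \eqref{eq:snat}, \eqref{eq:assoc} and \eqref{eq:rel} for all representations. Let $A\subseteq\aD$ be the linear span of the entries of all matrices $t(\pi)b$ with $b\in\aB$. By \eqref{eq:t1}, irreducible $\pi$ suffice to span~$A$.

\begin{Lemma}\label{lem:star}
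The space $A$ is a $^*$-subalgebra of $\aD$ containing $\aB$.
\end{Lemma}
\begin{proof}
We have $\aB\subseteq A$ because $t(1)=1$, and $\aB A\aB\subseteq A$ because $b\,t(\pi)=t(\pi)\gamma_\pi(b)$. Together with \eqref{eq:t3} this shows that $A$ is an algebra. It remains to see that the entries of $t(\pi)^*$ lie in $A$. Let $R\colon1\to\pi\otimes\bar\pi$ with $R(1)=\sum_ie_i\otimes f_i$ be as in Section~\ref{sec:prelim}, and put $c:=\omega(\pi,\bar\pi)^*\hH(R)$, a column over~$\aB$. By \eqref{eq:t1}, \eqref{eq:t3} and \eqref{eq:range},
\[
 R=t(\pi\otimes\bar\pi)\hH(R)=t(\pi)_1t(\bar\pi)_2\,c.
\]
Multiplying from the left by $t(\pi)_1^*$, we obtain
\[
 \sum_it(\pi)^*e_i\otimes f_i=\gamma_\pi(1)_1\,t(\bar\pi)_2\,c.
\]
The right hand side has entries in $A$. As $(e_i)$ and $(f_i)$ are bases, so does $t(\pi)^*$.
\end{proof}

We denote by $\aA$ the norm closure of $A$ in $\aD$.

\begin{Lemma}\label{lem:exist}
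There is an action $\alpha$ of $\aG$ on $\aA$ with
\begin{equation}\label{eq:alpha}
 \alpha(b)=b\otimes1,\qquad\alpha(t(\pi))=\pi^*t(\pi)
\end{equation}
for all $b\in\aB$ and all representations $\pi$. The system $(\aA,\aG,\alpha)$ is free, its fixed point algebra is $\aB$, and $(\hH,\gamma,\omega)$ is one of its factor systems.
\end{Lemma}
\begin{proof}
1.~By Lemma~\ref{lem:fell}, $\hH(U)$ is a unitary on $\hH_{\lambda\otimes K}=\hH_\lambda\otimes K$. Hence
\[
 \alpha(a):=\hH(U)(a\otimes1_K)\hH(U)^*
\]
defines an injective $^*$-homomorphism $\aA\to\End_\aB(\hH_\lambda\otimes K)$. By \eqref{eq:nat}, the operator $\gamma_\lambda(b)\otimes1_K=\gamma_{\lambda\otimes K}(b)$ commutes with $\hH(U)$, which is the first equation in \eqref{eq:alpha}. Moreover, we have $t(\pi)\otimes1_K=\hH((W_\pi)_{12})\,\omega(\pi,\lambda\otimes K)$. So \eqref{eq:nat} and Lemma~\ref{lem:fell} give
\begin{align*}
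 \alpha(t(\pi))&=\hH\bigl(U_{23}(W_\pi)_{12}U_{23}^*\bigr)\,\omega(\pi,\lambda\otimes K)\\
 &=\hH\bigl(\pi_{13}^*(W_\pi)_{12}\bigr)\,\omega(\pi,\lambda\otimes K)=\pi_{13}^*\bigl(t(\pi)\otimes1_K\bigr).
\end{align*}
In the last step we used that $\pi_{13}^*$ acts only on the trivial factors of $V_\pi\otimes\lambda\otimes K$.

2.~By \eqref{eq:alpha}, $\alpha$ maps $\aA$ unitally into $\aA\otimes\aG$, and both $(\alpha\otimes\id)\alpha$ and $(\id\otimes\Delta)\alpha$ send $t(\pi)b$ to $\pi_{14}^*\pi_{13}^*t(\pi)_{12}b$. Since $t(\pi)b\otimes1=\pi\alpha(t(\pi)b)$, the span of $(1\otimes\aG)\alpha(\aA)$ contains the algebraic tensor product of $A$ and $\aG$. Thus $\alpha$ is an action.

3.~The contraction $(\id\otimes h)\alpha$ fixes $\aB$ pointwise, and it annihilates $t(\sigma)b$ for $1\neq\sigma\in\hat\aG$. So it maps $\aA$ into $\aB$. As it also fixes $\aA^\aG$ pointwise, we get $\aA^\aG=\aB$. By \eqref{eq:alpha} and Lemma~\ref{lem:t}, the $t(\sigma)$ form a frame with factor system $(\hH,\gamma,\omega)$. The system is free by Lemma~\ref{lem:free}.
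\end{proof}

\begin{Example}
Let $\aG$ be the reduced ${\rm C}^*$-algebra of a discrete group, with canonical unitaries $u_g$, and label the representation $u_g^*$ by $g$. Then $\hH_\lambda=\bigoplus_k\hH_k$, the unitary $W_g$ is left translation, and $t(g)$ has the blocks $\omega(g,k)\colon\hH_g\otimes\hH_k\otimes\aB\to\hH_{gk}\otimes\aB$. If $\hH_g=\C$ and $\gamma_g$ is an automorphism for all $g$, then $\aA$ is the reduced twisted crossed product in its regular representation.
\end{Example}

Formula \eqref{eq:t} also settles the uniqueness.

\begin{Lemma}\label{lem:unique}
Every free system $(\aA',\aG,\alpha')$ with fixed point algebra $\aB$ that has $(\hH,\gamma,\omega)$ as a factor system is equivalent to $(\aA,\aG,\alpha)$.
\end{Lemma}
\begin{proof}
Let $s$ be a frame of $(\aA',\aG,\alpha')$ giving $(\hH,\gamma,\omega)$. We regard $\aA'\otimes\aG$ as a subalgebra of $\End_{\aA'}(K)$. Since $s(\lambda)s(\lambda)^*=1$, the map
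\[
 j\colon\aA'\to\End_{\aA'}(\hH_\lambda),\qquad j(a):=s(\lambda)^*\alpha'(a)s(\lambda),
\]
is an injective $^*$-homomorphism. By \eqref{eq:assoc} we have $j(b)=\gamma_\lambda(b)$ for $b\in\aB$. The equivariance of $s(\pi)$ reads $\alpha'(s(\pi))=W_\pi s(\pi)_1$, and the adjoint of \eqref{eq:snat} for the intertwiner $W_\pi^*$ reads $s(\lambda)_2^*W_\pi=\hH(W_\pi)s(\pi\otimes\lambda)^*$. Therefore
\[
 j(s(\pi))=s(\lambda)_2^*\,W_\pi\,s(\pi)_1s(\lambda)_2=\hH(W_\pi)\,s(\pi\otimes\lambda)^*s(\pi)_1s(\lambda)_2=t(\pi).
\]
Each $\sigma$-equivariant column $x$ over $\aA'$ equals $s(\sigma)(s(\sigma)^*x)$, and $s(\sigma)^*x$ has entries in $\aB$. So, by Lemma~\ref{lem:dense}, the entries of the matrices $s(\sigma)b$ span a dense subspace of $\aA'$. Consequently, $j$ is an isomorphism onto $\aA\subseteq\End_\aB(\hH_\lambda)\subseteq\End_{\aA'}(\hH_\lambda)$. It is the identity on $\aB$, and it is equivariant by~\eqref{eq:alpha}.
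\end{proof}

We can now put the pieces together and obtain \cite[Theorem~5.6]{SchWa17}.

\begin{Theorem}\label{thm:main}
Let $\aB$ be a unital ${\rm C}^*$-algebra and $\aG$ a compact quantum group. Assigning to a free system its factor systems is a bijection from the equivalence classes of free compact ${\rm C}^*$-dynamical systems $(\aA,\aG,\alpha)$ with fixed point algebra $\aB$ onto the conjugacy classes of factor systems for $(\aB,\aG)$.
\end{Theorem}
\begin{proof}
By Lemmas~\ref{lem:free} and~\ref{lem:class}, the factor systems of a free system form exactly one conjugacy class. An equivalence carries frames to frames and leaves the data \eqref{eq:assoc} unchanged, so the assignment is well defined. It is surjective by Lemma~\ref{lem:exist} and injective by Lemma~\ref{lem:unique}.
\end{proof}

\end{document}
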